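\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Graham's rearrangement conjecture and the birthday problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Graham conjectured that the elements of any set $A\subseteq\F_p\setminus\{0\}$ can be arranged so that no partial sum repeats. This is now known for large $p$. We estimate the number of such arrangements, answering a question of Bedert and Kravitz. If $n=|A|\ge p^{3/5+\eps}$, then, whatever the structure of $A$, the probability that a random ordering works has the same logarithmic asymptotics as the probability that $n$ random residues are distinct. The exponent $3/5$ is sharp: for $n\le p^{3/5}$, the smallest possible probability is $\exp(-n^{1/3+o(1)})$.
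\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main result}
Let $p$ be a prime, and let $A\subseteq\F_p\setminus\{0\}$ have size $n$. An ordering $a_1,\dots,a_n$ of $A$ traces out the walk $y_0=0$, $y_t=a_1+\cdots+a_t$. The ordering is \emph{valid} if $y_1,\dots,y_n$ are distinct. It is \emph{two-sided valid} if $y_0,\dots,y_n$ are distinct, except that $y_n=y_0$ is allowed.

\begin{conjecture}[Graham \cite{Gr}]\label{conj}
For each prime $p$, valid orderings exist for all subsets of $\F_p\setminus\{0\}$.
\end{conjecture}

Kravitz \cite{Kr} proved this for $n\le\log p/\log\log p$, and Bedert and Kravitz \cite{BK} reached $n\le e^{(\log p)^{1/4}}$. M\"uyesser and Pokrovskiy \cite{MP} treated sets of density close to $1$, and Bedert, Buci\'c, Kravitz, Montgomery and M\"uyesser \cite{BBKMM} treated $n\ge p^{1-c}$. Pham and Sauermann \cite{PS} closed the gap, so that the conjecture holds for all large primes. Valid orderings are now known to exist for all sufficiently large sets in finite abelian groups, by Kuang and Wang \cite{KW1} and by Nguyen, Tran and Vu \cite{NTV}, and in all finite groups \cite{KW2}.

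These are existence theorems. Bedert and Kravitz \cite[Section 7]{BK} also asked for the smallest possible \emph{number} of two-sided valid orderings, in terms of $n$ and $p$. We answer their question for all large $n$ and all $p>n$. Write $q(A)$ for the proportion of the $n!$ orderings of $A$ that are two-sided valid, and put
$$\Lambda=\Lambda(n,p):=-\sum_{t=0}^{n-1}\log\left(1-\frac tp\right).$$
Thus $e^{-\Lambda}$ is the probability that $n$ independent uniform elements of $\F_p$ are distinct. For large $n$ we always have $\Lambda\asymp n^2/p$, with $\Lambda\sim n^2/2p$ when $n=o(p)$ and $\Lambda\sim p$ when $n\sim p$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that the following holds for each $\eps>0$ and all $n\ge n_0(\eps)$. Let $p>n$ be a prime, and let $A\subseteq\F_p\setminus\{0\}$ have size $n$.
\begin{enumerate}[(i)]
\item We have $q(A)\ge\exp\left(-(1+\eps)\Lambda-n^{1/3+\eps}\right)$.
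\item If $n\ge p^{1/2+\eps}$, then $q(A)\le\exp\left(-(1-\eps)\Lambda\right)$.
\item If $A$ consists of the first $n$ terms of $1,-1,2,-2,\dots$, then $q(A)\le\exp(-cn^{1/3})$.
\end{enumerate}
\end{theorem}

The two terms in (i) balance at $n=p^{3/5}$, and the behaviour changes there.

\begin{corollary}
Let $n\to\infty$. Uniformly in $p>n$, the minimum number of two-sided valid orderings of an $n$-element subset of $\F_p\setminus\{0\}$ is
$$n!\,\exp\left(-(1+o(1))\Lambda-n^{1/3+o(1)}\right).$$
If $n\ge p^{3/5+\eps}$ for a fixed $\eps>0$, then \emph{every} such subset has $n!\,e^{-(1+o(1))\Lambda}$ two-sided valid orderings. The exponent $3/5$ cannot be lowered.
\end{corollary}

For dense sets our error terms save a power of $p$. For example, the two-sided valid orderings of $\F_p\setminus\{0\}$ are the R-sequencings of $\F_p$ (see \cite{FGM}), and Propositions \ref{prop:denselower} and \ref{prop:denseupper} show that there are $p!\,e^{-p+O(p^{1-c'})}$ of them for some $c'>0$. We know of no earlier determination of the exponential rate even in this case. The proof uses an anticoncentration estimate from \cite{PS}, but none of the existence theorems above. It gives nothing new for the finitely many primes where Conjecture \ref{conj} remains open.

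\subsection{Proof sketch and organization}
When $A$ is an interval around $0$ and $p$ is huge, a random ordering has about $n^{1/2}$ self-intersections, so one might guess that $q(A)$ is about $e^{-\sqrt n}$. The walk can do better by drifting. A relative bias of $\theta$ per step costs a factor $e^{-O(\theta^2n)}$ and leaves about $1/\theta$ self-intersections, and the best choice is $\theta=n^{-1/3}$. The same scaling is known for one-dimensional polymers \cite{Al,HHK}. Our first task is to find a substitute for drift in an arbitrary set $A$. In Section \ref{sec:steer} we make a few choices at each dyadic scale, guided by the Cauchy--Davenport theorem, so that the sum over every long interval is widely spread. This is in the spirit of the unpredictable paths of Benjamini, Pemantle and Peres \cite{BPP}.

In Section \ref{sec:remove} we show that, when $n\le p^{1-\gamma}$ for a small constant $\gamma$, avoiding the remaining self-intersections costs no more than a Poisson heuristic predicts. We cut the ordering into short cells and apply the local lemma twice, to two interlaced systems of cells. Random splitting into blocks is already central to \cite{BK}, and random blocks are combined with the local lemma in \cite{KW2}.

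Larger sets need a different argument. In Section \ref{sec:grow} we grow a random path that uses nearly all of $A$, discarding a few vertices as we go so that the set of free vertices stays Fourier-uniform. In Section \ref{sec:absorb} we show that every such path can be completed. The absorber there follows \cite{BBKMM} in using pairs with a common sum, and it rests on Montgomery's templates \cite{Mo}. Ours must also absorb vertices, as in \cite{MP}, and must itself be Fourier-uniform.

The upper bounds are proved in Section \ref{sec:upper}, and Section \ref{sec:remarks} lists some questions.

\section{Notation and parameters}
We fix the following conventions.
\begin{itemize}
\item The sum of the elements of a set $S$ is $\Sigma(S)$. Logarithms are natural unless a base is shown, and $n$ is always sufficiently large in terms of any fixed parameters.
\item An ordering has \emph{positions} $1,\dots,n$ and \emph{times} $0,\dots,n$. The \emph{content} of a set of positions is the unordered set of its entries.
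\item A \emph{collision} is a pair of times $s<t$ with $(s,t)\ne(0,n)$ and $y_s=y_t$. An ordering is two-sided valid exactly when it has no collisions.
\item An event has \emph{overwhelming probability} if it fails with probability $O_D(n^{-D})$ for every $D$.
\item We set $\gamma:=10^{-8}$. Sections \ref{sec:steer} and \ref{sec:remove} concern $n\le p^{1-\gamma}$, and Sections \ref{sec:grow} and \ref{sec:absorb} concern $n>p^{1-\gamma}$.
\end{itemize}

We freely use Azuma's inequality, Hoeffding's inequality for sampling without replacement, and the bounded differences inequality for independent variables and random injections (see \cite{McD}). We also quote four results.

\begin{lemma}[{\cite[Corollary 1.4]{PS}}]\label{lem:PS}
Let $W\subseteq\F_p$ with $|W|\ge2$, and let $S$ be a uniformly random $k$-subset of $W$, where $1\le k\le0.9|W|$. Then for all $z\in\F_p$,
$$\PP(\Sigma(S)=z)\le\frac1p+O\left(\frac{\sqrt{\log|W|}}{|W|\sqrt k}\right).$$
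\end{lemma}

In the next two lemmas there are finitely many independent variables and finitely many bad events, each determined by a specified set of the variables. Let $\mu$ be the sum of the probabilities of the bad events, and let $\mathcal N$ be the event that none of them occurs.

\begin{lemma}\label{lem:LLL}
Suppose that each bad event involves one or two variables, and that the bad events involving any given variable have probabilities summing to at most $\xi\le1/100$. Then $\PP(\mathcal N)\ge e^{-(1+10\xi)\mu}$. Moreover, $\E[\phi\mid\mathcal N]\le e^{2k\xi}\,\E\phi$ for every non-negative function $\phi$ of $k$ of the variables.
\end{lemma}

This is the local lemma with weights $x_B=(1+5\xi)\PP(B)$, together with the bound $\PP(E\mid\mathcal N)\le\PP(E)\prod(1-x_B)^{-1}$, where the product is over the bad events that share a variable with $E$; see \cite{HSS}.

\begin{lemma}[Suen's inequality, {\cite[Theorem 2]{Ja}}]\label{lem:suen}
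Write $B\sim B'$ if the distinct bad events $B,B'$ share a variable. Let $\Delta$ be the sum of $\PP(B\cap B')$ over the unordered pairs with $B\sim B'$, and let $\delta=\max_B\sum_{B'\sim B}\PP(B')$. Then $\PP(\mathcal N)\le\exp(-\mu+\Delta e^{2\delta})$.
\end{lemma}

\begin{lemma}[{\cite[Lemma 10.7]{Mo}}]\label{lem:template}
For all large $h$ there is a bipartite graph of maximum degree at most $100$, with classes $X$ and $Y\sqcup Z$, where $|X|=3h$ and $|Y|=|Z|=2h$, in which $X$ can be perfectly matched to $Y\cup Z'$ for every $h$-subset $Z'$ of $Z$.
\end{lemma}

\section{Steering the partial sums}\label{sec:steer}
In this section and the next, assume that $n\le p^{1-\gamma}$, fix $0<\eta\le\gamma$, and set
$$K:=2\lceil n^{1/3-\eta}\rceil,\qquad T:=\lfloor n/K\rfloor\asymp n^{2/3+\eta},\qquad\lambda:=\frac{n^2}{2p}+n^{1/3+\eta}.$$
Cut the positions into $K$ consecutive \emph{blocks}, each of size $T$ or $T+1$. The $K+1$ times at which a block begins or ends are the \emph{anchors}.

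\begin{proposition}\label{prop:steer}
There is a probability measure $\QQ$ on the orderings of $A$ with the following properties.
\begin{enumerate}[(i)]
\item Each ordering has probability at most $e^{n^{1/3}}/n!$.
\item Given their contents, the blocks are ordered uniformly and independently.
\item The expected number of collisions is at most $\lambda$, and the expected number involving any given time is $O(\lambda/n)$.
\item With probability $1-o(1)$, no two anchors form a collision.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $h=\lfloor T/4\rfloor$, $\rho=1/p+C\sqrt{\log n}/(n\sqrt T)$ and $V=\lfloor1/(2\rho)\rfloor$, where $C$ is a large absolute constant. Note that $4\le V\le n^2$.

Here is a roundabout way to sample a uniform ordering. For $i=1,\dots,K/2$ in turn, draw a random $2h$-set $W_i$ from the elements of $A$ not yet drawn, together with a \emph{menu} of $V$ independent random $h$-subsets of $W_i$. Then choose a random item $S_i$ from each menu. Put $S_i$ into block $i$ and $W_i\setminus S_i$ into block $i+K/2$; we call these two blocks \emph{partners}, and these elements \emph{steered}. Distribute the other elements, of which there are at least $3n/4$, at random among the vacancies. Finally, order each block at random.

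Whatever the earlier draws were, two items $S,S'$ on a menu have equal sums with probability at most $\rho$. Indeed, $k=|S\setminus S'|$ is at least $h/4$ except with probability $e^{-\Omega(h)}$. Given $k$ and $S'\setminus S$, the set $S\setminus S'$ is a uniform $k$-subset of a set of size at least $n/2$, so Lemma \ref{lem:PS} applies. The expected number of pairs of items with equal sums is therefore at most $V/4$. So with probability at least $1/2$ the menu is \emph{rich}, meaning that its items have at least $V/2$ different sums.

We obtain $\QQ$ by making two changes. First, each $W_i$ and its menu are drawn conditional on the menu being rich. Second, the items are chosen in batches. Let $L=\lceil\log_2K\rceil$. For $0\le r<L$, list the indices $i\le K/2$ with $i\equiv r\pmod L$ in increasing order, and cut the list into consecutive \emph{batches} of size $2^r$, with fewer than $2^r$ indices left over. Leftover indices take the first item on their menus. By the Cauchy--Davenport theorem, the total $\sum\Sigma(S_i)$ over a batch of size $2^r$ has at least $\min(p,2^rV/4)$ possible values. Independently for each batch, pick one of these values uniformly at random, and choose items that realize it.

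These changes multiply the probability of any outcome by at most $(2V)^{K/2}\le e^{n^{1/3}}$. This gives (i), and (ii) is clear.

Now fix times $s<t$ with $(s,t)\ne(0,n)$. View the positions cyclically, let $I$ be the shorter of the arc $\{s+1,\dots,t\}$ and its complement, and put $\ell=|I|$. Then $y_s=y_t$ if and only if the entries in $I$ have one particular sum. We claim that $\QQ(y_s=y_t)\le1/p+e_\ell$, where
\begin{equation}\label{eq:el}
e_\ell\ll\begin{cases}1/T&\text{if }\ell\le\log^2n,\\ \sqrt{\log n}/(n\sqrt\ell)&\text{if }\log^2n<\ell\le256LT,\\ L\sqrt{T\log n}/(n\ell)&\text{if }\ell>256LT.\end{cases}
\end{equation}
In the first case, condition on the contents of the blocks and on all entries of $I$ but one. In the second case, at least half of the positions in $I$ hold unsteered elements, except with probability $e^{-\Omega(\ell)}$. Condition on the steered elements and their positions, and apply Lemma \ref{lem:PS} to the unsteered ones.

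In the third case, cut $I$ at the two places where the first $K/2$ blocks meet the last $K/2$. One of the pieces has length at least $\ell/3$. Take the blocks contained in this piece and discard the first and the last; this leaves a run of at least $\ell/(4T)$ blocks. No partner of a block in the run meets $I$, since otherwise $I$ would contain $K/2+1$ whole blocks and have more than $n/2$ positions. Any $2^{r+1}L$ consecutive indices contain a batch of size $2^r$. So the run contains all the blocks of a batch, or all their partners, with $2^r\ge\ell/(16LT)$. Once we condition on everything except the choice for this batch and the orderings of its blocks and their partners, the sum over $I$ is a constant plus or minus the total of the batch. Hence
$$\QQ(y_s=y_t)\le\max\left(\frac1p,\frac4{2^rV}\right)\le\max\left(\frac1p,\frac{256LT\rho}\ell\right),$$
which gives the third case of \eqref{eq:el}.

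Summing \eqref{eq:el}, we find that $\sum_\ell e_\ell\ll\sqrt T(\log n)^3/n=o(n^{-2/3+\eta})$. Each value of $\ell$ arises from at most $n+2$ pairs of times, and from $O(1)$ pairs containing a given time, so (iii) follows. For two anchors we have $\ell\ge T$ and $e_\ell=O(1/n)$. As $K^2=o(n)$, this gives (iv).
\end{proof}

\section{Removing the collisions}\label{sec:remove}
Put $m:=\lfloor n^{\eta/5}\rfloor$. A \emph{grid} is a set of times that contains the anchors and whose consecutive gaps lie between $m$ and $4m$. It divides the positions into \emph{cells}. If $s<s'$ are consecutive times of the grid, the \emph{interior times} of the corresponding cell are those strictly between $s$ and $s'$.

Condition on the contents of all the cells. Then $y_t$ is known for every $t$ in the grid, the cells are ordered uniformly and independently, and $y_t$ for an interior time $t$ depends only on the ordering of its own cell. For a cell $J$, let $X_J$ be the conditional expectation of the number of collisions involving an interior time of $J$. To apply the local lemma we need \emph{all} of the $X_J$ to be small. We begin with a general fact about random subsets.

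\begin{lemma}\label{lem:smooth}
Let $W\subseteq\F_p$ with $|W|\ge T/3$. Let $f:\F_p\to[0,m^{0.1}]$ satisfy $\sum_xf(x)\le n+1$ and $\sum_{w\in W}f(z+w)\le m^{-4}T$ for all $z$. Let $B$ be a uniformly random $b$-subset of $W$, where $m\le b\le4m$, and let $u_k(z)$ be the average of $f(z+\Sigma(S))$ over the $k$-subsets $S$ of $B$. With overwhelming probability,
$$u_k(z)\le m^{0.2-\min(k,3)}\qquad\text{for all $z\in\F_p$ and all $1\le k\le b/2$.}$$
\end{lemma}

\begin{proof}
Fix $k$ and a large constant $D$. List $B$ in random order as $w_1,\dots,w_b$, let $S_1,\dots,S_D$ be independent uniform $k$-subsets of $\{1,\dots,b\}$, and put $\sigma_r=\sum_{i\in S_r}w_i$. Then
$$\E\sum_zu_k(z)^D=\sum_xf(x)\,\E\prod_{r=2}^Df(x-\sigma_1+\sigma_r).$$
Call $r\ge2$ \emph{stale} if $S_r\subseteq S_1\cup\dots\cup S_{r-1}$. Fix the sets $S_r$ and remove the factors one at a time, starting from $r=D$. A stale factor is at most $m^{0.1}$. Any other factor involves some $w_i$ that is absent from the earlier factors. Given the other elements of the list, $w_i$ is uniform on at least $T/4$ elements of $W$, so this factor contributes at most $4m^{-4}$.

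Except with probability $e^{-\Omega_D(m)}$, the union of all the $S_r$ has size at most $(1-2^{-D-1})b$. As long as the union of the earlier sets obeys this bound, $r$ is stale with conditional probability at most
$$\min\left(Dk/b,\,1-2^{-D-1}\right)^k=O_D\left(m^{-\min(k,3)}\right).$$
(Use the first term for $k\le\sqrt m$ and the second otherwise.) Altogether,
$$\E\sum_zu_k(z)^D=O_D\left(n\,m^{(0.1-\min(k,3))(D-1)}\right).$$
By Markov's inequality, the conclusion fails for this $k$ with probability $O_D(nm^{3-0.1D})$. This suffices because $D$ is arbitrary.
\end{proof}

\begin{lemma}\label{lem:local}
Fix the contents of the blocks so that no two anchors form a collision, and order the blocks at random. For every fixed $D$, every cell $J$ of every grid satisfies $\E X_J^D\le2m^{-D/2}$.
\end{lemma}

\begin{proof}
We first show that the walk is locally sparse. With overwhelming probability:
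\begin{itemize}
\item[($*$)] it visits each point at most $m^{0.1}$ times, and it visits each translate of $W$ or $-W$ at most $m^{-4}T$ times, whenever $W$ is the content of a block.
\end{itemize}
Call a time \emph{early} if it is not an anchor and lies in the first half of its block. Reveal the first halves of the blocks from left to right. At any stage, Lemma \ref{lem:PS} shows that the expected number of future early visits to a given point is at most
$$\beta:=K\left(\frac Tp+O\left(\sqrt{\frac{\log n}T}\right)\right)\le2m^{-5}.$$
Let $Z$ be $\{0\}$, $W$ or $-W$, and let $N(z)$ count the early visits to $z+Z$. There are at most $n|Z|$ choices for the first of $D'$ visits together with $z$, so
$$\sum_z\E\binom{N(z)}{D'}\le n|Z|(\beta|Z|)^{D'-1}.$$
Take $M=m^{0.1}/4$ if $Z=\{0\}$, and $M=m^{-4}T/4$ otherwise. In both cases $M\ge\sqrt m\,\beta|Z|$, so the probability that some $N(z)$ exceeds $M$ is $O_{D'}(n^2m^{-(D'-1)/2})$, for every fixed $D'$. The second halves are handled in the same way, from right to left. The anchors contribute at most $2$ visits to a point and $K+1\le m^{-4}T/4$ visits in total. This proves ($*$).

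Suppose that $J$ runs from time $s$ to time $s'=s+b$ and has content $B$, inside a block with content $W$. Let $Y_J$ be the expected number of collisions involving an interior time of $J$, given all entries outside $J$. Then $X_J$ is a conditional expectation of $Y_J$, and $Y_J\le n^2$. By Jensen's inequality it is enough to show that $Y_J=O(m^{-0.8})$ with overwhelming probability.

Split the times outside $[s,s']$ into five classes: those outside the block, and at most four intervals inside the block with at most $T/2+1$ times each. For a given class, let $f(x)$ count the visits to $x$ at these times. Up to translation, $f$ is determined by a set of entries outside $J$, at most $T/2$ of which lie in the block. Given these entries, $B$ is a uniform subset of a set $W'\subseteq W$ of size at least $T/3$. The hypotheses and the conclusion of Lemma \ref{lem:smooth} are invariant under translating $f$. So ($*$) shows that, with overwhelming probability, the conclusion holds for both $f(x)$ and $f(-x)$. Every interior value of the walk is $y_s+\Sigma(S)$ or $y_{s'}-\Sigma(S)$ for a uniform $k$-subset $S$ of $B$ with $1\le k\le b/2$. Hence this class contributes at most $2\sum_{k\le b/2}m^{0.2-\min(k,3)}=O(m^{-0.8})$ to $Y_J$.

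For collisions within $[s,s']$, apply Lemma \ref{lem:smooth} to the indicator of $\{0\}$. A single entry is never zero. The intervals of length $k$, for $2\le k\le b/2$, contribute at most $b\,m^{0.2-\min(k,3)}$. For $1\le k\le b/2$ there are $k+1$ intervals of length $b-k$, and each sums to zero only if its complement in $J$ sums to $\Sigma(B)$. These contribute at most $(k+1)m^{0.2-\min(k,3)}$. The total is again $O(m^{-0.8})$.
\end{proof}

Reordering the cells cannot cure a collision between two times of the grid. We get around this by using two grids.

\begin{proposition}\label{prop:sparselower}
For each fixed $0<\eps<1/10$ we have $q(A)\ge e^{-(1+5\eps)\lambda}$.
\end{proposition}

\begin{proof}
Work under $\QQ$. In each block choose times $c_0<c_1<\cdots$, running from one anchor to the next with gaps between $m$ and $2m$. Let the grid $G_1$ consist of the anchors and the even-indexed times, and let $G_2$ consist of the anchors and the odd-indexed times. Each cell of $G_2$ meets at most two cells of $G_1$.

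Let $\cF_i$ denote the list of contents of the cells of $G_i$. Put $\xi=m^{-1/4}$, fix $D$ with $\xi^D\le n^{-3}$, and let $\Phi_i$ be the sum of $X_J^D$ over the cells of $G_i$. If no two anchors collide, then by Lemma \ref{lem:local} the expectation of $\Phi_i$, given the contents of the blocks, is at most $2\xi^D/n^2$. Let $N$ be the number of collisions, let $N'$ be the number with both times in $G_2$, and put $Z=\E[N\mid\cF_2]$. By Proposition \ref{prop:steer}, $\E Z\le\lambda$ and $\E N'=O(\lambda/m)$. Markov's inequality now shows that, with probability at least $\eps/2$, no two anchors collide and
$$\Phi_1\le\xi^D,\qquad\E[\Phi_2\mid\cF_1]\le\xi^D/n,\qquad\E[N'\mid\cF_1]\le\lambda/\sqrt m,\qquad\E[Z\mid\cF_1]\le(1+\eps)\lambda.$$

Fix such an $\cF_1$. Apply Lemma \ref{lem:LLL} to the orderings of the cells of $G_1$, taking the collisions between times of $G_2$ as the bad events. This is allowed because every $X_J$ is at most $\xi$. We get $\QQ(N'=0\mid\cF_1)\ge e^{-2\lambda/\sqrt m}$.

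Each quantity $\QQ(y_s=y_t\mid\cF_2)$ is a function of the orderings of at most four cells of $G_1$. So $Z$ and $\Phi_2$ are sums of non-negative functions of at most $4D$ variables each, and conditioning on $N'=0$ increases their expectations by a factor of at most $1+o(1)$. By Markov's inequality, we then have $Z\le(1+3\eps)\lambda$ and $\Phi_2\le\xi^D$ with conditional probability at least $\eps/2$. Therefore the event
$$\mathcal G=\{N'=0,\ Z\le(1+3\eps)\lambda,\ \Phi_2\le\xi^D\}$$
satisfies $\QQ(\mathcal G)\ge(\eps^2/4)e^{-2\lambda/\sqrt m}$.

The event $\mathcal G$ is determined by $\cF_2$. When it holds, apply Lemma \ref{lem:LLL} to the cells of $G_2$, with all remaining collisions as the bad events, to get $\QQ(N=0\mid\cF_2)\ge e^{-(1+10\xi)Z}$. Thus $\QQ(N=0)\ge e^{-(1+4\eps)\lambda}$. We finish with Proposition \ref{prop:steer}(i), since $n^{1/3}=o(\lambda)$.
\end{proof}

Since $n^2/2p\le\Lambda+1$ and $\eta$ may be taken arbitrarily small, this proves Theorem \ref{thm:main}(i) for $n\le p^{1-\gamma}$.

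\section{Growing a long path}\label{sec:grow}
We now regard the elements of $\F_p$ as vertices and give the directed edge $x\to x+a$ the \emph{colour} $a$. A path is \emph{rainbow} if its colours are distinct. A set $F\subseteq\F_p$ is \emph{$\theta$-uniform} if $|\sum_{z\in F}\chi(z)|\le\theta p$ for every non-trivial character $\chi$. Non-trivial characters of $\F_p$ are injective, so for $1\le\kappa\le\sqrt p$ and $|R|\ge p/\kappa$ we have
\begin{equation}\label{eq:gap}
|\E_{a\in R}\,\chi(a)|\le1-\Omega(\kappa^{-2})\qquad(\chi\ne1).
\end{equation}

The next lemma needs uniformity only for the vertices. The set of colours is arbitrary, so we will not have to track it.

\begin{lemma}\label{lem:path}
Let $\kappa$ be a large integer with $\kappa^{400}\le p$, and put $\ell=\kappa^{20}$. Let $R\subseteq\F_p\setminus\{0\}$ and $F\subseteq\F_p$ have size at least $p/\kappa$, with $F$ being $\kappa^{-400}$-uniform. Let $x\notin F$ satisfy $|(x+R)\cap F|\ge p/\kappa^3$. Then there is a random rainbow path $x,v_1,\dots,v_\ell$, with colours in $R$ and all $v_t$ in $F$, such that:
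\begin{enumerate}[(i)]
\item each path has probability at most $\kappa^4(|R||F|/p)^{-\ell}$;
\item each $z\in F$ lies on the path with probability at most $(1+\kappa^{-9})\ell/|F|$, and equals $v_\ell$ with probability at most $(1+\kappa^{-9})/|F|$;
\item we always have $|(v_\ell+R)\cap F|\ge p/(2\kappa^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take norms and Fourier coefficients with respect to the uniform probability measure. Let $Mu(z)=\E_{a\in R}\,u(z-a)$. This operator is diagonal in the basis of characters, the squared moduli of its eigenvalues sum to at most $\kappa$, and $\|Mu\|_\infty\le\kappa\|u\|_1$. The same holds for its adjoint $M^*$.

Put $f_0=(p/|F|)1_F$ and $\xi=\kappa^{-30}$. By Parseval's identity, $Mf_0-1$ and $M^*f_0-1$ have squared $L^2$ norm at most $\kappa^{-797}$. Delete from $F$ the at most $2\kappa^{-737}p$ points where either has modulus greater than $\xi$, and call the result $F'$. Then $f=(p/|F|)1_{F'}$ satisfies $\|f-f_0\|_1\le2\kappa^{-736}$. Hence $Mf$ and $M^*f$ are within $2\xi$ of $1$ on $F'$, and all Fourier coefficients of $f-1$ have modulus at most $2\kappa^{-399}$.

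Starting at $x$, repeatedly move along a uniformly random edge that has its colour in $R$ and ends in $F'$. There are at least $p/(2\kappa^3)$ options at the first step, and at least $(1-2\xi)|R||F|/p$ at each later step. The latter bound gives (iii). Writing $g_t(z)=p\,\PP(v_t=z)$, we have $g_t\le2\kappa^3$ and $g_{t+1}\le(1+3\xi)fMg_t$. Thus, for $t\ge2$,
$$g_t\le(1+3\xi)^tfu_t,\qquad\text{where }u_t:=M(fM)^{t-2}g_1.$$

Factor $M=M_1M_2$ into Fourier multipliers whose symbols have equal moduli, and put $E=M_2(f-1)M_1$. Then $u_t=M_1(M+E)^{t-2}M_2g_1$. Let $\Pi$ be the projection onto the at most $\kappa^{241}$ characters whose eigenvalue under $M$ has modulus at least $\kappa^{-120}$. In operator norm,
$$\|\Pi(f-1)\Pi\|\le2\kappa^{241-399},\qquad\|M_i(1-\Pi)\|\le\kappa^{-60}.$$
As $\|f-1\|_\infty\le\kappa$, it follows that $\|E\|\le3\kappa^{-59}$, and so $\|(M+E)^k-M^k\|\le6\kappa^{-39}$ for $k\le\ell$. Together with \eqref{eq:gap} and $\|g_1\|_2\le2\kappa^{3/2}$, this gives $\|u_t-1\|_2\le\kappa^{-36}$ for $\kappa^3\le t\le\ell$. For such $t$, on $F'$ we obtain
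$$u_{t+1}=M(fu_t)\le Mf+\kappa^2\|u_t-1\|_1\le1+3\xi.$$
Therefore $\PP(v_t=z)\le(1+4\kappa^{-10})/|F|$ for $\kappa^3<t\le\ell$. The first $\kappa^3$ steps visit $z$ with probability at most $2\kappa^6/p$.

The walk repeats a vertex or a colour with probability at most $2\ell^2\kappa^3/p\le\kappa^{-300}$. Condition on there being no repetition. Then (ii) follows from the previous paragraph, and (i) follows from the lower bounds on the numbers of options.
\end{proof}

We iterate the lemma, using the equalizing device familiar from the semi-random method.

\begin{proposition}\label{prop:grow}
Let $\kappa\le p^{1/1500}$ be a large integer. Let $F_0$ be $p^{-0.4}$-uniform, let $R_0\subseteq\F_p\setminus\{0\}$ satisfy $3p/\kappa\le|R_0|\le|F_0|$, and let $x_0\notin F_0$ satisfy $|(x_0+R_0)\cap F_0|\ge p/\kappa^3$. Put $\ell=\kappa^{20}$ and $J=\lfloor(|R_0|-2p/\kappa)/\ell\rfloor$. Then at least
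$$\frac12\,\kappa^{-4J}\prod_{t=0}^{J\ell-1}\frac{(|R_0|-t)(|F_0|-p/\kappa^2-t)}p$$
rainbow paths of length $J\ell$ start at $x_0$, have their colours in $R_0$, and have their other vertices in $F_0$.
\end{proposition}

\begin{proof}
Given $(F_j,R_j,x_j)$, stop if $F_j$ is not $\kappa^{-400}$-uniform. Otherwise extend the path by Lemma \ref{lem:path}, let $x_{j+1}$ be its new endpoint, and remove the new colours and vertices from $R_j$ and $F_j$. Let $q_z$ be the probability that $z\in F_j$ is used in this step, and put $\theta_j=(1+\kappa^{-9})\ell/|F_j|\ge q_z$. Then discard each unused $z\in F_j$ with probability $r_z=(\theta_j-q_z)/(1-q_z)$, and call what remains $F_{j+1}$. In this way each vertex of $F_j$ is removed with probability exactly $\theta_j$.

Since $\sum r_z\le2\kappa^{-9}\ell$, we can arrange that at most $3\kappa^{-9}\ell$ vertices are discarded: lay intervals of lengths $r_z$ end to end, and select those that meet a uniformly random translate of $\mathbb Z$. For $j\le J$ we then have
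$$|R_j|=|R_0|-j\ell\ge2p/\kappa,\qquad|F_j|\ge|F_0|-j\ell-p/\kappa^2\ge p/\kappa.$$
Lemma \ref{lem:path}(iii) gives $|(x_{j+1}+R_{j+1})\cap F_{j+1}|\ge p/(2\kappa^2)-3\ell\ge p/\kappa^3$. So only a failure of uniformity can stop the process early.

Let $\pi_j=\prod_{i<j}(1-\theta_i)$. As $1-\theta_i\ge(|F_{i+1}|/|F_i|)^2$, we have $\pi_j\ge\kappa^{-2}$. For each non-trivial $\chi$, the sequence $\pi_j^{-1}\sum_{z\in F_j}\chi(z)$ is a martingale with at most $p/\ell$ increments, each of modulus at most $4\ell\kappa^2$. By Azuma's inequality, with probability $1-o(1)$ all of these martingales stay below $2p^{0.6}\le\kappa^{-400}p$ in modulus. The process then completes $J$ steps.

By Lemma \ref{lem:path}(i), a given path is produced with probability at most
$$\prod_{j<J}\kappa^4\left(\frac{(|R_0|-j\ell)(|F_0|-j\ell-p/\kappa^2)}p\right)^{-\ell},$$
and the proposition follows.
\end{proof}

\section{Absorbing the remainder}\label{sec:absorb}
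Assume that $n>p^{1-\gamma}$, and set
$$\kappa_1:=\lceil p^{100\gamma}\rceil,\qquad\kappa_2:=\kappa_1^{500},\qquad h:=\lceil4p/\kappa_1\rceil,\qquad s:=\lfloor p/\kappa_1^{450}\rfloor.$$

\begin{proposition}\label{prop:absorber}
There are sets $U\subseteq V^*\subseteq\F_p$ and $C^*\subseteq A$, vertices $z_0,z_1\in V^*\setminus U$, and a family $\mathcal P$ of $h+s$ disjoint ordered pairs of elements of $C^*$, with the following properties.
\begin{enumerate}[(i)]
\item We have $|U|=h+2s$ and $|V^*|=|C^*|+1\le p^{1-90\gamma}$, and both $U$ and $V^*$ are $p^{-0.4}$-uniform.
\item If any $2s$ vertices of $U$ and any $s$ pairs of $\mathcal P$ are removed, then some rainbow path from $z_0$ to $z_1$ uses exactly the remaining vertices of $V^*$ and colours of $C^*$.
\item The first elements of the pairs can be split into sets $P_1,P_2$ of size at least $h/2$ so that the following holds. For $i\in\{1,2\}$, $k\le3$, any $x_1,\dots,x_k\in\F_p$ and either sign, at least $p/\kappa_1^{k+1}$ elements $a\in P_i$ satisfy $x_1\pm a,\dots,x_k\pm a\in U$.
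\end{enumerate}
\end{proposition}

\begin{proof}
By the pigeonhole principle, some $g\ne0$ is the sum of at least $p^{1-2\gamma}/3$ disjoint pairs in $A$. We call these \emph{$g$-pairs}, and we will use $O(h)$ of them. Let $A'$ be the rest of $A$, so that $|A'|\ge n/2$, and put $\tau=\lceil p^{3\gamma}\rceil$.

\emph{The design.} A \emph{fan} consists of a start vertex, an end vertex, and some two-edge \emph{routes} from the start to the end. An \emph{item} is a vertex or a $g$-pair. A \emph{selector} for a set of items is a family of fans, with some private vertices and colours, such that for each item in the set some choice of routes uses that item and each private vertex and colour exactly once, and uses nothing else. Notice that selectors for $\{i_1,i_2\},\dots,\{i_{k-1},i_k\}$ can together use all of the items $i_1,\dots,i_k$ except for any prescribed one. We need three kinds of selector.
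\begin{itemize}
\item \emph{Two vertices $u,v$.} Take colours $a_j,b_j\in A'$, for $1\le j\le\tau$, with $\sum_j(b_j-a_j)=v-u$. Put $w_0=u$ and $w_j=w_{j-1}+b_j-a_j$. The $j$th fan runs from $w_{j-1}-a_j$ to $w_{j-1}+b_j$ and uses the colours $a_j,b_j$ in either order, so its midpoint is $w_{j-1}$ or $w_j$. These fans can use $w_1,\dots,w_{\tau-1}$ together with either $u$ or $v$. We call this selector a \emph{chain}.
\item \emph{Several $g$-pairs $\{a_j,b_j\}$.} Take a \emph{basic fan}, with routes $x\to x+a_j\to x+g$ for some $x$, and join consecutive midpoints by chains. The chains use the midpoints of the routes that are not taken.
\item \emph{Several vertices $u_1,\dots,u_k$.} Take a basic fan on $k$ new $g$-pairs, with midpoints $v_1,\dots,v_k$. Add a selector for each two consecutive pairs, and a chain for each $\{u_j,v_j\}$. If route $j$ is taken, then the former selectors use the other $k-1$ pairs, the $j$th chain uses $u_j$, and the other chains use the other midpoints.
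\end{itemize}
Take two copies of the graph in Lemma \ref{lem:template}. In the first, keep $h+s$ vertices of $Z$ and identify $Y\cup Z$ with distinct $g$-pairs; those in $Z$ form $\mathcal P$. In the second, keep $h+2s$ vertices of $Z$ and identify $Y\cup Z$ with distinct \emph{template vertices} in $\F_p$; those in $Z$ form $U$. For each vertex of $X$ in either copy, take a selector for its neighbourhood.

Arrange all the fans in a row, and join the end of each to the start of the next by a \emph{connector}, which is a path with $\tau$ colours from $A'$. Let $z_0$ be the first start and $z_1$ the last end. Let $V^*$ and $C^*$ consist of all the vertices and colours involved. Provided that the vertices and colours introduced in this construction are distinct, Lemma \ref{lem:template} gives (ii). In particular $|V^*|=|C^*|+1$. There are $O(h)$ basic fans, $O(h)$ chains and $O(h\tau)$ connectors, so $|V^*|=O(h\tau^2)\le p^{1-90\gamma}$.

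\emph{The placement.} Choose the template vertices by a uniformly random injection. Then $U$ is a uniformly random set, and the bounded differences inequality shows that with probability $1-o(1)$ it is $p^{-0.4}$-uniform and satisfies (iii) for any fixed even split.

We place the other \emph{pieces} in three rounds: basic fans, then chains, then connectors. A \emph{candidate} for a basic fan has a uniformly random start. A candidate for a chain or connector has independent uniform colours from $A'$, conditioned on the linear equation that makes it join its two ends. By \eqref{eq:gap}, this equation holds with probability at least $1/(2p)$. The \emph{elements} of a candidate are its new vertices and its colours from $A'$; there are $O(\tau)$ of them.

In a chain or connector, the event that an element takes a given value, or that two vertices or two colours coincide, is a linear equation in the sampled colours. Its linear part is not a multiple of the linear part of the conditioning equation. (It is non-zero, and it omits some variable. For a chain, the only such forms that involve both $a_\tau$ and $b_\tau$ are $\pm a_\tau\pm b_\tau$.) Each of these events therefore has probability at most $2p/|A'|^2\le8p^{2\gamma-1}$. The vertices of a candidate for a basic fan are distinct, and each is uniformly distributed.

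Give each piece $r=\lceil\log^2p\rceil$ independent candidates. Call a candidate \emph{clean} if its elements are distinct and none of them is a template vertex or an element of a candidate for another piece in the same or an earlier round. Each piece takes its first clean candidate, or its first candidate if none is clean. Given the earlier rounds and the candidates for the other pieces in its round, a candidate fails to be clean with probability $O(\tau\cdot h\tau^2r\cdot p^{2\gamma-1})=o(1)$. So with probability $1-o(1)$ every piece has a clean candidate, and then all vertices and colours are distinct as required.

\emph{Uniformity.} Fix $\chi\ne1$, and let $\Xi$ be the sum of $\chi$ over the template vertices and the new vertices of the chosen candidates. The whole procedure is invariant under translation, so $\E\,\Xi=0$. We may view $\Xi$ as a function of the random injection and of fewer than $p$ independent seeds, one for each candidate. For a chain or connector, the seed lists a colour sequence for each possible difference between the ends.

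Altering one candidate or template vertex directly changes the choices of $O(\tau)$ pieces, since for each element involved at most one other piece can have a clean candidate containing it. A changed choice alters $O(\tau r)$ candidates in later rounds, because each vertex is an end of $O(1)$ pieces. Following this through the three rounds, we see that changing one seed, or one or two template vertices, changes $\Xi$ by $(\tau r)^{O(1)}\le p^{0.01}$. By the bounded differences inequality, with probability $1-o(1)$ we have $|\Xi|\le p^{0.6}$ for all $\chi\ne1$.
\end{proof}

\begin{proposition}\label{prop:denselower}
If $n>p^{1-\gamma}$, then $q(A)\ge\exp(-\Lambda-p^{1-89\gamma})$.
\end{proposition}

\begin{proof}
If $\Sigma(A)\ne0$, introduce one extra colour with value $-\Sigma(A)$, regarded as distinct from the colours in $A$. There are now at most $p$ colours, and they sum to zero. A cycle that uses every colour once gives a two-sided valid ordering of $A$: delete the extra edge if there is one, and read off the colours.

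Take the structure in Proposition \ref{prop:absorber}, and apply Proposition \ref{prop:grow} with $\kappa=\kappa_2$, $F_0=\F_p\setminus V^*$, $R_0=A\setminus C^*$ and $x_0=z_1$. We claim that every path counted there extends to a cycle that uses every colour once.

Fix such a path. Let $X$ be the set of colours that are neither on it nor in $C^*$, so that $2\le|X|\le3p/\kappa_2$. Since $|V^*|=|C^*|+1$, we can choose a set $Q$ of $|X|-1$ vertices that are neither on the path nor in $V^*$. We extend the path inside $U\cup Q$. To \emph{open} a pair of $\mathcal P$ is to use its first element as a colour. We will open exactly $s$ pairs, and we will use at most three vertices of $U$ for each. Throughout, the unused part of $U$ is therefore $\kappa_1^{-400}$-uniform.

First we visit the vertices $v\in Q$ one by one. Apply Lemma \ref{lem:path} at the current endpoint, with $\kappa=\kappa_1$ and with $F$ and $R$ the unused parts of $U$ and $P_1$. Its hypotheses follow from Proposition \ref{prop:absorber}(iii). The same property shows that at least $p/\kappa_1^3$ vertices of $F$ send an edge to $v$ whose colour is an unused element of $P_2$. By Lemma \ref{lem:path}(ii), the random path ends at one of them with positive probability. So we can reach $v$ by opening $\kappa_1^{20}+1$ pairs.

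Now let $c_1,\dots,c_k$ list the colours of $X$ and the second elements of the opened pairs. We use them up while always \emph{holding} one colour $b$, which is initially $c_1$. A \emph{short move} opens a pair $(a,a')$ and takes the steps $a,b$. A \emph{long move} with the colour $c$ opens a pair $(a,a')$ and takes the steps $a,b,c$. After either move we hold $a'$. The new vertices in a move are distinct provided that $b+c\ne0$ in a long move. By Proposition \ref{prop:absorber}(iii), at least $p/\kappa_1^4-10s\ge2$ choices of the pair put all the new vertices in the unused part of $U$. In particular, we can ensure that $a'$ is not the negative of the next colour on the list.

Make one short move, and then long moves with $c_2,\dots,c_k$. So far we have opened $O(\kappa_1^{20}|X|)<s$ pairs. Continue with short moves until exactly $s$ pairs are open. The extension has then used $|X|+2s-1$ colours and as many new vertices, of which exactly $2s$ lie in $U$. Proposition \ref{prop:absorber}(ii) supplies a path from $z_0$ to $z_1$ on the remaining vertices of $V^*$ and colours of $C^*$. We now have a rainbow path starting at $z_0$ that uses every colour but the one we hold. The colours sum to zero, so this last colour closes a cycle. This proves the claim.

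Each ordering of $A$ arises from at most $p$ of the paths in Proposition \ref{prop:grow}. In the bound given there, $n-J\ell\le|C^*|+3p/\kappa_2$, so
$$\prod_{t<J\ell}(|R_0|-t)\ge n!\,p^{-|C^*|-3p/\kappa_2}.$$
Also $|V^*|+\lceil p/\kappa_2^2\rceil+J\ell\le n$, so
$$\prod_{t<J\ell}\frac{|F_0|-p/\kappa_2^2-t}p\ge\prod_{t<n}\left(1-\frac tp\right)=e^{-\Lambda}.$$
As $J\le p/\kappa_2^{20}$, all of the losses together amount to a factor $\exp(O(p^{1-90\gamma}\log p))$.
\end{proof}

In this range $\Lambda\gg p^{1-2\gamma}$, so the proof of Theorem \ref{thm:main}(i) is complete.

\section{Upper bounds}\label{sec:upper}
Part (ii) of Theorem \ref{thm:main} follows from the next two propositions, and part (iii) is Proposition \ref{prop:interval}.

\subsection{Dense sets}
We use the entropy method of Radhakrishnan \cite{Ra} and of Linial and Luria \cite{LL}, followed by a mean-field estimate in the style of \cite{CD}.

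\begin{proposition}\label{prop:denseupper}
If $n\ge p^{0.95}$, then $q(A)\le\exp(-\Lambda+O(p^{0.85}))$.
\end{proposition}

\begin{proof}
Put $D=\lceil p^{0.8}\rceil$. For an $n$-set $Y\subseteq\F_p$, define
$$d_Y(y)=|(y+A)\cap Y|,\qquad w(Y)=\prod_{y\in Y}(d_Y(y)+D).$$
Let $N(Y)$ count the two-sided valid orderings with $\{y_0,\dots,y_{n-1}\}=Y$. Suppose that $N(Y)>0$, and pick one of them uniformly. It is determined by the colours of the edges leaving the vertices of $Y$. Reveal these edges in decreasing order of independent uniform labels $\theta_y\in[0,1]$.

When $y$ is reached, its colour $a$ must satisfy $y+a\in Y\cup\{\Sigma(A)\}$, and neither the colour $a$ nor the head $y+a$ can have appeared before. Fix the ordering. For all but at most two of these $a$, the edge with colour $a$ and the edge with head $y+a$ both exist, and they are different from each other and from the edge leaving $y$. So, given $\theta_y=\theta$, the expected number of options is at most $2+\theta^2(d_Y(y)+1)\le(d_Y(y)+D)(\theta^2+2/D)$. The chain rule for entropy and Jensen's inequality give
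\begin{equation}\label{eq:bregman}
\log N(Y)\le\log w(Y)+n\int_0^1\log(\theta^2+2/D)\,d\theta=\log w(Y)-2n+O(p^{0.6}).
\end{equation}

It remains to bound $\sum_Yw(Y)$. If we sample $D$ elements of $Y$ independently, then $n/D$ times the number of samples in $y+A$ has mean $d_Y(y)$ and variance at most $nd_Y(y)/D$. Since $\sum_yd_Y(y)=n^2$, some sample approximates $d_Y$ to within $\sqrt{n^3/D}$ in $\ell^2(\F_p)$. Sort the sets $Y$ into at most $p^D$ classes according to such a sample.

Within one class, choose $Y$ with probability proportional to $w(Y)$. Put $\rho(y)=\PP(y\in Y)$ and $d(y)=\E\,d_Y(y)$. Every $d_Y$ in the class is within $2\sqrt{n^3/D}$ of $d$ in $\ell^2$, so by the Cauchy--Schwarz inequality
$$\log w(Y)\le\sum_{y\in Y}\log(d(y)+D)+2n^2D^{-3/2}.$$
The logarithm of the total weight of the class equals $H(Y)+\E\log w(Y)$, where $H$ denotes entropy. By subadditivity, this is at most
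$$\sum_y\rho(y)\log\frac{d(y)+D}{\rho(y)}-\sum_y(1-\rho(y))\log(1-\rho(y))+O(p^{0.8}).$$
Now $\sum\rho=n$ and $\sum d=n^2$, so Jensen's inequality bounds the last expression by
$$n\log n+pD/n-(p-n)\log(1-n/p)+O(p^{0.8}).$$
Sum over the classes and use \eqref{eq:bregman}. The result follows from Stirling's formula, which gives $\log n!=n\log n-n+O(\log p)$ and $\Lambda=n+(p-n)\log(1-n/p)+O(\log p)$.
\end{proof}

\subsection{Sparse sets}
\begin{proposition}
Fix $0<\eps<1/20$. If $p^{1/2+\eps}\le n\le p^{0.95}$, then $q(A)\le e^{-(1-11\eps)\Lambda}$.
\end{proposition}

\begin{proof}
Put $\alpha=n/p$ and $m=\lfloor n^{\eps/100}\rfloor$, so that $m/n=o(\alpha)$ and $m^2\alpha=o(1)$. Take a uniform ordering and cut it into $\lfloor n/m\rfloor$ cells of size $m$, ignoring the last few positions. Norms in this proof use counting measure.

For a set $S$, let $\pi_S(x)$ be the expected number of proper nonempty prefixes with sum $x$ in a random ordering of $S$. In a random sequence of at most $m$ distinct elements of $A$, two different sets of indices have equal sums with probability at most $2/n$. So a random $b$-subset $S$ of $A$, with $2\le b\le m$, satisfies
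$$\E\|\pi_S\|_2^2\le\sum_{0<k<b}\binom bk^{-1}+\frac{2m^2}n=O(1/b).$$
Similarly, if $B$ is a random $m$-subset of $A$ and $S$ is a random $k$-subset of $B$, then $\E\,\pi_B(\Sigma(S))\le\binom mk^{-1}+2m/n$.

Call the visit at an interior time of a cell \emph{good} if the content $B$ of the cell and the set $S$ of its entries before that time satisfy
$$\|\pi_S\|_2\le\eps,\qquad\|\pi_{B\setminus S}\|_2\le\eps,\qquad\pi_B(\Sigma(S))\le\eps\alpha.$$
When $\sqrt m\le|S|\le m-\sqrt m$, the visit is good with probability $1-o(1)$. Given the contents of the cells, let $\nu_J(x)$ be the expected number of good visits to $x$ by the cell $J$, and put $\nu=\sum_J\nu_J$. Note that $\nu_J\le\eps\alpha$ everywhere. The total mass of $\nu$ has mean $(1-o(1))n$, and a transposition of two entries changes it by at most $2m$. So it is at least $(1-\eps)n$, except with probability $e^{-\Omega_\eps(n/m^2)}\le e^{-\Lambda}$. Fix contents for which this holds.

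To flatten $\nu$, replace each point $x$ by $\max(1,\lceil\eps\nu(x)/\alpha\rceil)$ copies, and send each good visit to an independent random copy. There are at most $(1+\eps)p$ copies in all. The resulting intensities satisfy $\nu'_J\le\eps\alpha$ and $\nu'\le\alpha/\eps$. Let $N_{JJ'}$ count the pairs of good visits, one by $J$ and one by $J'$, to the same copy. By the Cauchy--Schwarz inequality,
$$\sum_{J<J'}\E N_{JJ'}=\frac12\Big(\|\nu'\|_2^2-\sum_J\|\nu'_J\|_2^2\Big)\ge(1-4\eps)\frac{n^2}{2p}.$$

Condition on one such pair of visits, with its two prefix sets. The other interior visits of $J$ have as their intensity a translate of $\pi_S$ plus a translate of $\pi_{B\setminus S}$, which has $\ell^2$ norm at most $2\eps$. The same is true, independently, for $J'$. So the expected number of further meetings between the two cells is at most $4\eps^2+4\eps\le5\eps$. It follows that $\PP(N_{JJ'}\ge1)\ge(1-5\eps)\E N_{JJ'}$.

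Apply Lemma \ref{lem:suen} to the events $N_{JJ'}\ge1$, each of which forces a collision. Given the visits of $J$, the events involving $J$ are independent, and their probabilities sum to at most $m\alpha/\eps$. Hence $\delta\le2m\alpha/\eps=o(1)$ and $\Delta\le(n/m)(m\alpha/\eps)^2=o(n^2/p)$. We conclude that $q(A)\le e^{-\Lambda}+e^{-(1-10\eps)n^2/2p}$, which suffices since $\Lambda\sim n^2/2p\to\infty$.
\end{proof}

\subsection{Intervals}
\begin{proposition}\label{prop:interval}
If $A$ consists of the first $n$ terms of $1,-1,2,-2,\dots$, then $q(A)\le e^{-\Omega(n^{1/3})}$.
\end{proposition}

\begin{proof}
A collision in $\mathbb Z$ is also a collision in $\F_p$, so we may work in $\mathbb Z$. Take a uniform ordering. By Hoeffding's inequality, the event $\mathcal E$ that $|y_t|\le n^{5/3}$ for all $t$ fails with probability $e^{-\Omega(n^{1/3})}$.

Let $r=2\lfloor n/200\rfloor$. At any time $t\le r$, each integer of absolute value at most $n/4$ is the sum of at least $n/2$ ordered pairs of distinct unused elements. So if $y_0,\dots,y_t$ are distinct, then $y_{t+2}$ equals one of them with conditional probability at least
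$$b_t:=\frac1{2n}\#\{s\le t:|y_s-y_t|\le n/4\}.$$
Let $\beta$ be the sum of $b_t$ over the even $t<r$. By conditioning on two steps at a time, we get
$$\E\left[e^\beta\,1_{\{y_0,\dots,y_r\text{ are distinct}\}}\right]\le1.$$
When $\mathcal E$ holds, the $r/2$ values $y_t$ at even times $t<r$ lie in $O(n^{2/3})$ intervals of length $n/4$. Then $\Omega(n^{4/3})$ pairs of them share an interval, and $\beta=\Omega(n^{1/3})$. The result follows.
\end{proof}

\section{Remarks and open problems}\label{sec:remarks}
Two variants of Theorem \ref{thm:main} follow at once.
\begin{itemize}
\item The theorem also holds for valid orderings. Part (i) is immediate. For (ii), deleting the first entry of a valid ordering leaves a two-sided valid ordering of the other elements. For (iii), ignore $y_0$ in the proof.
\item Taking $p$ very large shows that the smallest proportion of two-sided valid orderings among sets of $n$ non-zero integers is $\exp(-n^{1/3+o(1)})$.
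\end{itemize}

Several questions remain.
\begin{itemize}
\item Can $n^{1/3+\eps}$ be replaced by $O(n^{1/3})$ in Theorem \ref{thm:main}(i)? Steering separately at each dyadic scale loses at least a logarithm, so this would need another idea.
\item Is there an asymptotic formula, correct to a factor $1+o(1)$, for the number of R-sequencings of $\F_p$? The model would be the count of orthomorphisms by Eberhard, Manners and Mrazovi\'c \cite{EMM}.
\item We have used throughout that $\F_p$ has no proper non-trivial subgroups. Does every set of $n$ non-identity elements of any group have at least $n!\,e^{-(1+o(1))n}$ valid orderings? This would be a counting form of \cite{KW2}, and $\F_p\setminus\{0\}$ shows that it would be best possible.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{Al} D. Aldous, Self-intersections of 1-dimensional random walks. \emph{Probab. Theory Related Fields} 72 (1986).
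\bibitem{BBKMM} B. Bedert, M. Buci\'c, N. Kravitz, R. Montgomery and A. M\"uyesser, On Graham's rearrangement conjecture over $\F_2^n$. arXiv:2508.18254.
\bibitem{BK} B. Bedert and N. Kravitz, Graham's rearrangement conjecture beyond the rectification barrier. arXiv preprint, September 2024.
\bibitem{BPP} I. Benjamini, R. Pemantle and Y. Peres, Unpredictable paths and percolation. \emph{Ann. Probab.} 26 (1998).
\bibitem{CD} S. Chatterjee and A. Dembo, Nonlinear large deviations. \emph{Adv. Math.} 299 (2016).
\bibitem{EMM} S. Eberhard, F. Manners and R. Mrazovi\'c, Additive triples of bijections, or the toroidal semiqueens problem. \emph{J. Eur. Math. Soc.} 21 (2019).
\bibitem{FGM} R. Friedlander, B. Gordon and M. Miller, On a group sequencing problem of Ringel. \emph{Congr. Numer.} 21 (1978).
\bibitem{Gr} R. L. Graham, On sums of integers taken from a fixed sequence. \emph{Proc. Washington State Univ. Conf. on Number Theory} (1971), 22--40.
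\bibitem{HSS} B. Haeupler, B. Saha and A. Srinivasan, New constructive aspects of the Lov\'asz local lemma. \emph{J. ACM} 58 (2011).
\bibitem{HHK} R. van der Hofstad, F. den Hollander and W. K\"onig, Weak interaction limits for one-dimensional random polymers. \emph{Probab. Theory Related Fields} 125 (2003).
\bibitem{Ja} S. Janson, New versions of Suen's correlation inequality. \emph{Random Structures Algorithms} 13 (1998).
\bibitem{Kr} N. Kravitz, Rearranging small sets for distinct partial sums. \emph{Integers} 24 (2024).
\bibitem{KW1} P. Kuang and Y. Wang, Graham's rearrangement conjecture in finite abelian groups. arXiv:2610.34424.
\bibitem{KW2} P. Kuang and Y. Wang, Graham's rearrangement conjecture in finite groups. arXiv:2612.02209.
\bibitem{LL} N. Linial and Z. Luria, An upper bound on the number of Steiner triple systems. \emph{Random Structures Algorithms} 43 (2013).
\bibitem{McD} C. McDiarmid, On the method of bounded differences. \emph{Surveys in Combinatorics} (1989), 148--188.
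\bibitem{Mo} R. Montgomery, Spanning trees in random graphs. \emph{Adv. Math.} 356 (2019).
\bibitem{MP} A. M\"uyesser and A. Pokrovskiy, A random Hall--Paige conjecture. arXiv:2204.09666.
\bibitem{NTV} H. H. Nguyen, T. Tran and V. H. Vu, Anti-concentration and Graham's rearrangement problem in finite abelian groups. arXiv:2610.40712.
\bibitem{PS} H. T. Pham and L. Sauermann, On Graham's rearrangement conjecture. arXiv:2602.15797.
\bibitem{Ra} J. Radhakrishnan, An entropy proof of Bregman's theorem. \emph{J. Combin. Theory Ser. A} 77 (1997).
\end{thebibliography}

\end{document}
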